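\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{TheoremIntro}{Theorem}
\renewcommand{\theTheoremIntro}{\Alph{TheoremIntro}}
\newtheorem{CorollaryIntro}[TheoremIntro]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Rem}{\mathcal R}
\newcommand{\g}{\mathsf g}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\DT}{\mathrm DT}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1. #2.} }

\begin{document}

\title[Constructive stability by mass transport]{Constructive stability for Gagliardo-Nirenberg-Sobolev inequalities:\\ mass transport and paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonforte, Dolbeault, Nazaret and Simonov by which, under a tail condition, the deficit in the sharp Gagliardo-Nirenberg-Sobolev inequalities controls a relative Fisher information with an explicit constant. The Brenier map attaches a paraboloid to each point of the space, and the deficit bounds the rate at which this paraboloid varies. An integration along segments shows that one of the paraboloids is close to the pressure of the function, and elementary estimates do the rest. The same argument covers all dimensions and all exponents, Sobolev's inequality included. It uses no flow, regularity theory, spectral gap or symmetrization.
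\end{abstract}

\maketitle

\section*{Introduction}

In the memoir~\cite{BDNS}, M.~Bonforte, J.~Dolbeault, B.~Nazaret and N.~Simonov proved a constructive stability theorem for a family of sharp Gagliardo-Nirenberg-Sobolev inequalities. Their proof follows the fast diffusion flow. It needs Moser's Harnack inequality with explicit constants, a global Harnack principle, improved spectral gaps and, in the critical case, the control of a time delay. Our aim is to obtain the theorem from a static argument of a few pages. Apart from standard real analysis and Hardy's inequality, its only input is the Brenier-McCann theorem.

\medskip Let us fix the notation. An exponent $p\in(1,\infty)$ is \emph{admissible} if $d=1$ or $2$, or if $d\ge3$ and $p\le d/(d-2)$. We assume this throughout and set
\[
s:=\frac{2\,p}{p-1}\,,\quad\nu:=s-d\,,\quad N:=2\,s-d=\frac{d-p\,(d-4)}{p-1}\,,\quad\gamma:=1-\frac2N\,.
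\]
Then $s>2$, $N>2$ and $\nu\ge0$. The case $\nu=0$ is the \emph{critical} case of Sobolev's inequality. Integrals are taken over $\R^d$ unless otherwise stated. Let
\[
\rho(x):=1+|x|^2\,,\quad\g:=\rho^{-\frac1{p-1}}\,,\quad\B:=\g^{2p}=\rho^{-s}\,,\quad\M:=\int\B\,,\quad\M_2:=\int\B^2\,.
\]
Both integrals are explicit, as $\int\rho^{-k}=\pi^{d/2}\,\Gamma(k-d/2)/\Gamma(k)$. The \emph{energy} and the \emph{deficit} are
\[
\mathcal H[f]:=(p-1)^2\,\|\nabla f\|_2^2+\frac{4\,\nu}{s-1}\,\|f\|_{p+1}^{p+1}\,,\qquad\delta[f]:=\mathcal H[f]-\frac4\gamma\,\M^{2/N}\,\|f\|_{2p}^{2p\gamma}\,.
\]
They are defined on the space $\mathsf H$ of the functions $f\in\mathrm L^{2p}(\R^d)$ such that $\nabla f\in\mathrm L^2(\R^d)$ and, if $\nu>0$, $f\in\mathrm L^{p+1}(\R^d)$. Terms with a factor $\nu$ are omitted when $\nu=0$. This $\delta$ is the deficit of~\cite{BDNS}. The sharp inequalities of~\cite{Aubin,Talenti,DD} read $\delta[f]\ge0=\delta[\g]$. Both $\delta$ and the \emph{mass} $\int|f|^{2p}$ are invariant under
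\[
f\mapsto f_{\lambda,y}:=\lambda^{-\frac d{2p}}\,f\big(y+\tfrac\cdot\lambda\big)\,,\qquad(\lambda,y)\in\mathcal G:=\begin{cases}\{1\}\times\R^d&\mbox{if }\nu>0\,,\\(0,\infty)\times\R^d&\mbox{if }\nu=0\,.\end{cases}
\]
All our constants are built from
\begin{equation}\label{constants}
\begin{gathered}
\ell:=\begin{cases}s/\nu&\mbox{if }\nu>0\,,\\1&\mbox{if }\nu=0\,,\end{cases}\qquad a:=4^{p+2}\,,\qquad c_1:=8\,s^2\,\ell+\frac{3200\,s^3}{\M_2}\,,\\
c_2:=5\,p^2\,a^{1+N/2}\,,\qquad C_\star:=2+2\,c_1\,c_2\,(4\,\ell\,c_2)^s\,.
\end{gathered}
\end{equation}

\medskip Here is the strategy. The \emph{pressure} $h=f^{1-p}$ of an optimal function is a paraboloid. For a general $f$, let $T$ be the Brenier map from $f^{2p}$ to $\B$ and let $P=\rho(T)/h$. In Section~\ref{Sec:transport} we see that a small deficit forces $\nabla h\approx2\,T$ and $\DT\approx P\,\Id$. The paraboloid
\[
q_w(x)=h(w)+2\,T(w)\cdot(x-w)+P(w)\,|x-w|^2
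\]
therefore plays the role of the Taylor polynomial of $h$ at $w$. The key fact, proved in Section~\ref{Sec:paraboloids}, is that the integrand of the deficit at $w$ bounds $\nabla_w\log q_w(x)$ \emph{uniformly in $x$}. Since $q_x(x)=h(x)$, an integration from $w$ to $x$ compares $h$ with $q_w$. The resulting estimate is global and already linear in $\delta[f]$, so that no separate analysis near the optimal functions is needed. In Section~\ref{Sec:energy} we upgrade it to an estimate of
\[
\D[f]:=(p-1)^2\,\|\nabla f-\nabla\g\|_2^2+\frac{4\,\nu}{s-1}\int\Big(f^{p+1}-\g^{p+1}-(p+1)\,\g^p\,(f-\g)\Big)\,.
\]

\begin{TheoremIntro}\label{Thm:A}
If $f\in\mathsf H$ is nonnegative and has mass $\M$, then
\[
\inf_{(\lambda,y)\in\mathcal G}\D[f_{\lambda,y}]\le C_\star\,\delta[f]\,.
\]
\end{TheoremIntro}

Tails come into play only in Section~\ref{Sec:Fisher}. Let
\[
A[f]:=\sup_{R>0}R^N\int_{|x|>R}|f|^{2p}\,,\qquad J_f(\lambda,y):=\int\big|(p-1)\,\nabla f+2\,\lambda\,(x-y)\,|f|^{p-1}f\big|^2\,,
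\]
and let $x_f$ be the center of mass of $|f|^{2p}$. The fields $2\,\lambda\,(x-y)$ with $\lambda>0$ and $y\in\R^d$ are exactly the fields $\nabla\varphi^{1-p}$, where $\varphi$ is a positive multiple of a translate of a dilate of $\g$. Thus $\inf J_f$ is the distance in \emph{relative Fisher information} to the Aubin-Talenti manifold used in~\cite{BDNS}. With
\[
\kappa(A):=\frac1{8\,a\,C_\star\,\big(\ell+(A/\M)^{2/N}\big)}\,,
\]
the main result is the following.

\begin{TheoremIntro}\label{Thm:B}
Let $f\in\mathrm L^{2p}(\R^d)\setminus\{0\}$ be such that $\nabla f\in\mathrm L^2(\R^d)$ and $A[f]<\infty$.
\begin{enumerate}
\item[(i)] Assume that $\nu>0$, or that $\nu=0$ and $\int\big(1,|x-x_f|^2\big)\,|f|^{2p}=\int\big(1,|x|^2\big)\,\B$. Then
\[
\delta[f]\ge\kappa\big(A[f]\big)\,J_f(1,x_f)\,.
\]
\item[(ii)] If $\nu=0$ and $f$ has any mass $M$ and any second moment, then
\[
\delta[f]\ge\kappa\big(\widehat A\,\big)\,\inf_{\lambda>0,\,y\in\R^d}J_f(\lambda,y)\,,\qquad\widehat A:=\frac\M M\left(\frac{d\,M}{(d-2)\int|x-x_f|^2\,|f|^{2p}}\right)^{\!d/2}A[f]\,.
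\]
\end{enumerate}
\end{TheoremIntro}

The functionals of the entropy method are
\[
\mathcal J[f|\g]:=(s-1)\,J_f(1,0)\quad\mbox{and}\quad\mathcal E[f|\g]:=\int\Big((s-1)\,\rho\,\big(f^{2p}-\g^{2p}\big)-s\,\big(f^{p+1}-\g^{p+1}\big)\Big)\,.
\]
In these terms, Theorem~\ref{Thm:B} is an improved entropy - entropy production inequality.

\begin{CorollaryIntro}\label{Cor:C}
Let $f\ge0$ be as in Theorem~\ref{Thm:B}~{\rm(i)}, with mass $\M$ and $x_f=0$. With $\kappa=\kappa(A[f])$,
\[
\mathcal J[f|\g]-4\,\mathcal E[f|\g]=(s-1)\,\delta[f]\ge\kappa\,\mathcal J[f|\g]\ge4\,\kappa\,\mathcal E[f|\g]\,.
\]
\end{CorollaryIntro}

These are the stability results summarized in the last theorem of the introduction of~\cite{BDNS} and stated in detail there in Theorems~5.1 and~5.3, Corollary~5.4 and Theorem~6.1. In the critical case, the tail has to be measured at the scale set by the second moment, as it is in~\cite[Theorem~6.1]{BDNS}. We show in Section~\ref{Sec:discussion} that this is necessary, and that the power of $A$ is then optimal.

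\section{The deficit and mass transport}\label{Sec:transport}

In this section we bound the deficit from below by the integral of a sum of squares.

\subsection{Functional setting}\label{Sec:setting}

Integrating $\nabla\cdot(x\,\rho^{1-s})$ and using $(p-1)\,\nabla\g=-\,2\,x\,\g^p$, we find
\begin{equation}\label{moments}
\int|x|^2\,\B=\frac{d\,\M}{N-2}\,,\qquad\int\rho\,\B=\frac{2\,(s-1)\,\M}{N-2}\,,\qquad\mathcal H[\g]=\frac{4\,\M}\gamma\,.
\end{equation}
We call $f$ \emph{regular} if it is smooth, positive, has mass $\M$, and is a multiple of $\g$ outside a compact set. Every nonnegative $f\in\mathsf H$ of mass $\M$ is a limit in $\mathsf H$ of regular functions: truncate, mollify, add a small multiple of $\g$ and normalize. Truncation by a standard cut-off $\chi(\cdot/R)$ is legitimate because H\"older's inequality gives $\|f\,\nabla(\chi(\cdot/R))\|_2\le R^{d/s-1}\,\|\nabla\chi\|_s\,\|f\|_{\mathrm L^{2p}(|x|>R)}$, and $d\le s$.

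Until the end of Section~\ref{Sec:paraboloids}, $f$ is regular. We write $h:=f^{1-p}$ and $v:=f^{2p}=h^{-s}$. Then $h/\rho$, $\rho/h$ and $|\nabla h|^2/\rho$ are bounded, and
\[
\mathcal H[f]=\int v\,|\nabla h|^2+\frac{4\,\nu}{s-1}\int h\,v\,.
\]

We use the theorem of Y.~Brenier and R.J.~McCann~\cite{Brenier,McCann} in the following form; see also~\cite[Theorems~2.12 and~4.8]{Villani}. \emph{If $v$ and $\B$ are positive densities on $\R^d$ with equal masses and finite second moments, there is a convex function $\Phi:\R^d\to\R$ such that $T_0=\nabla\Phi$ satisfies}
\begin{equation}\label{Brenier}
\int F(T_0)\,v=\int F\,\B\quad\mbox{for all Borel }F\ge0\,,\qquad\B(T_0)\,\det H=v\quad\mbox{a.e.}
\end{equation}
\emph{Here $H\ge0$ is the density of the absolutely continuous part of the measure $\mathrm D^2\Phi$.}

\subsection{A remainder term}

Let $T$ be the gradient of a smooth convex function. Denoting by $\|\cdot\|$ the Hilbert-Schmidt norm, we define the continuous functions
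\begin{equation}\label{PR}
P:=\frac{\rho(T)}h\,,\qquad\Rem:=\frac{|\nabla h-2\,T|^2}h+\frac4{s-1}\Big(\big\|\sqrt{\DT}-\sqrt P\,\Id\big\|^2+\nu\,\big(1-\sqrt P\,\big)^2\Big)\,.
\end{equation}

\begin{lemma}\label{Lem:transport}
Let $T_\varepsilon$ be a standard mollification of $T_0$ and let $\Rem_\varepsilon$ be given by~\eqref{PR} with $T=T_\varepsilon$. Then
\[
\limsup_{\varepsilon\to0}\int h\,v\,\Rem_\varepsilon\le\delta[f]\qquad\mbox{and}\qquad\lim_{\varepsilon\to0}\int v\,\B(T_\varepsilon)=\M_2\,.
\]
\end{lemma}

\begin{proof}
By Lebesgue's differentiation theorem, $T_\varepsilon\to T_0$ and $\DT_\varepsilon\to H$ a.e. The second limit follows by dominated convergence and~\eqref{Brenier}. Moreover $T_\varepsilon\to T_0$ in $\mathrm L^2(v\,dx)$, because $T_0$ belongs to this space and $v(x+y)/v(x)$ is bounded for $x\in\R^d$, $|y|\le1$.

Let $T=T_\varepsilon$. Since $\nabla(h\,v)=(1-s)\,v\,\nabla h$, we have $\int h\,v\,\nabla\cdot T=(s-1)\int v\,\nabla h\cdot T$. This integration by parts is justified with the cut-off $\chi(\cdot/R)$, as $\nabla\cdot T\ge0$ and $\sqrt\rho\,v\,|T|$ is integrable. When we expand the squares in~\eqref{PR}, these two terms cancel, and $d+\nu=s$ gives
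\[
\int h\,v\,\Rem_\varepsilon=\mathcal H[f]+4\int v\,|T|^2+\frac{4\,s}{s-1}\int v\,\rho(T)-\frac8{s-1}\int h\,v\,\sqrt P\,\big(\tr\sqrt{\DT}+\nu\big)\,.
\]
With $P_0=\rho(T_0)/h$, we read from~\eqref{Brenier} that $\det H=P_0^s$. The weighted arithmetic-geometric mean inequality yields $\tr\sqrt H+\nu\ge s\,(\det H)^{1/(2s)}=s\,\sqrt{P_0}$. By Fatou's lemma, the lower limit of the last integral is at least $s\int v\,\rho(T_0)=s\int\rho\,\B$. Hence, by~\eqref{moments},
\[
\limsup_{\varepsilon\to0}\int h\,v\,\Rem_\varepsilon\le\mathcal H[f]+4\int|x|^2\,\B-\frac{4\,s}{s-1}\int\rho\,\B=\mathcal H[f]-\frac{4\,\M}\gamma=\delta[f]\,.\qedhere
\]
\end{proof}

The scaling
\begin{equation}\label{scaling}
f\mapsto t^{s-2}\,f(t\,\cdot)
\end{equation}
multiplies the mass by $t^N$ and the deficit by $t^{N-2}$. Since $\Rem_\varepsilon\ge0$ and $\delta[f]=\delta[|f|]$, Lemma~\ref{Lem:transport} and density give back the sharp inequality $\delta\ge0$ on $\mathsf H$.

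\subsection{Bibliographical comments}

Lemma~\ref{Lem:transport} is the proof of the sharp inequalities by D.~Cordero-Erausquin, B.~Nazaret and C.~Villani~\cite{CNV}, with the remainder terms kept. Such terms were used to prove stability for isoperimetric inequalities in~\cite{FMP} and, after symmetrization, for Sobolev inequalities in~\cite{CFMP}.

\section{Paraboloids and an estimate in relative error}\label{Sec:paraboloids}

This section is the heart of the proof. The remainder $\Rem$ is integrated against a weight which depends on $f$, and for which no Poincar\'e inequality is available. We get around this by using, along each segment, the weight provided by the paraboloids themselves. Unless specified, $T$ is the gradient of an arbitrary smooth convex function, and $P$ and $\Rem$ are given by~\eqref{PR}.

\subsection{A paraboloid at each point}

For $w$, $x\in\R^d$, let $U_w(x):=T(w)+P(w)\,(x-w)$ and
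\[
q_w(x):=h(w)+2\,T(w)\cdot(x-w)+P(w)\,|x-w|^2=\frac{\rho\big(U_w(x)\big)}{P(w)}\,.
\]
We shall use twice the elementary inequality
\begin{equation}\label{chord}
|U-U'|^2\le\big(|U|+|U'|\big)^2\le\rho(U)\,\rho(U')\quad\forall\,U,\,U'\in\R^d\,.
\end{equation}

\begin{lemma}\label{Lem:gradient}
Let $\omega:=\frac s2\,\Rem+2\,\sqrt{s\,P\,\Rem}$. For all $w$, $x\in\R^d$, we have
\[
|\nabla\log P(w)|\le\omega(w)\qquad\mbox{and}\qquad|\nabla_w\log q_w(x)|\le\omega(w)\,.
\]
\end{lemma}

\begin{proof}
All functions are evaluated at $w$. Let $\xi:=\nabla h-2\,T$, $E:=\DT-P\,\Id$, $Z:=P\,(x-w)$ and $U:=T+Z=U_w(x)$. Differentiating $P\,h=1+|T|^2$ and then $q_w(x)$, we obtain
\[
\frac{\nabla P}P=\frac{2\,E\,T-P\,\xi}{\rho(T)}\,,\qquad\nabla_wq_w(x)=\xi+2\,E\,(x-w)+|x-w|^2\,\nabla P\,.
\]
Consequently,
\[
\rho(U)\,\nabla_w\log q_w(x)=\frac{\rho(T)-|Z|^2}{\rho(T)}\,P\,\xi+2\,E\,V\quad\mbox{with}\quad V:=Z+\frac{|Z|^2}{\rho(T)}\,T\,.
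\]
By the Cauchy-Schwarz inequality in $\R^{1+d}$,
\[
\big|\rho(T)-|Z|^2\big|=\big|\big(1-|U|^2,2\,U\big)\cdot(1,T)\big|\le\rho(U)\,\sqrt{\rho(T)}\,.
\]
Using $|T|^2\le\rho(T)$ and~\eqref{chord}, we also have
\[
|V|^2\le\frac{|Z|^2}{\rho(T)}\,\big(\rho(T)+2\,Z\cdot T+|Z|^2\big)=\frac{|U-T|^2}{\rho(T)}\,\rho(U)\le\rho(U)^2\,.
\]
Both gradients in the statement are therefore bounded by $P\,|\xi|/\sqrt{\rho(T)}+2\,\|E\|$. Now $\rho(T)=P\,h$, and $E=S^2+2\,\sqrt P\,S$ with $S:=\sqrt{\DT}-\sqrt P\,\Id$. So this bound is at most
\[
2\,\|S\|^2+\sqrt P\,\Big(\frac{|\xi|}{\sqrt h}+4\,\|S\|\Big)\le\frac{s-1}2\,\Rem+\sqrt{(4\,s-3)\,P\,\Rem}\le\omega\,,
\]
by the Cauchy-Schwarz inequality again.
\end{proof}

\subsection{Integration along segments}

We measure the \emph{relative error} between $u\ge0$ and $u'>0$ by
\[
\sigma(u,u'):=\frac{|u-u'|}{\max\{u,u'\}}\,,
\]
which is $1-e^{-|\log(u/u')|}$ if $u>0$. Let $g_x:=q_x^{-1/(p-1)}$ be the function whose pressure is $q_x$, and let
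\[
\Theta(x):=\int P(x)^d\,\B\big(U_x(x')\big)^2\,\sigma\big(f(x'),g_x(x')\big)^2\,dx'\,.
\]

\begin{lemma}\label{Lem:segments}
We have $\displaystyle\int v\,\B(T)\,\Theta\le1600\,s^3\int h\,v\,\Rem$.
\end{lemma}

\begin{proof}
Consider the weight
\[
K_w(x,x'):=\frac{P(w)^{s+d}}{\big(\rho(U_w(x))\,\rho(U_w(x'))\big)^{2s}}=\frac{P(w)^{d-3s}}{\big(q_w(x)\,q_w(x')\big)^{2s}}\,.
\]
Since $U_x(x)=T(x)$ and $v=P^s\,\B(T)$, the integral to be estimated is
\[
I:=\iint K_x(x,x')\,\sigma\big(f(x'),g_x(x')\big)^2\,dx\,dx'\,.
\]

\step1{One segment} Fix $x$ and $x'$. Let $z:=x'-x$, $w_t:=x+t\,z$ and
\[
\Lambda(t):=7\,s\,|z|\int_0^t\omega(w_\tau)\,d\tau\,.
\]
Lemma~\ref{Lem:gradient} shows that the gradients in $w$ of $\log K_w(x,x')$ and of $\log g_w(x')$ are bounded by $7\,s\,\omega(w)$. As $g_{x'}(x')=f(x')$, this gives
\begin{equation}\label{Gronwall}
K_x(x,x')\,e^{-\Lambda(t)}\le K_{w_t}(x,x')\quad\mbox{and}\quad\sigma\big(f(x'),g_x(x')\big)\le1-e^{-\Lambda(1)}=\int_0^1\Lambda'\,e^{-\Lambda}\,dt\,.
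\end{equation}
Split the last integral as $I_1+I_2$ according to the two terms of $\omega$. Since $I_1+I_2\le1$, we have $(I_1+I_2)^2\le2\,I_1+I_2^2$. With the Cauchy-Schwarz inequality for $I_2$, and with $P$ and $\Rem$ evaluated at $w_t$, we get
\begin{align*}
\sigma\big(f(x'),g_x(x')\big)^2&\le\int_0^1\big(7\,s^2\,|z|+196\,s^3\,P\,|z|^2\big)\,\Rem\,e^{-\Lambda(t)}\,dt\\
&\le200\,s^3\int_0^1\frac\Rem P\,\max\big\{1,|P\,z|^2\big\}\,e^{-\Lambda(t)}\,dt\,.
\end{align*}
By~\eqref{Gronwall}, the factor $e^{-\Lambda(t)}$ allows us to replace the weight $K_x$ by $K_{w_t}$.

\step2{All segments} For $w=w_t$, the point $T(w)=U_w(w)$ lies on the segment joining $U_w(x)$ and $U_w(x')$, whose length is $|P(w)\,z|$. By convexity of $\rho$ and~\eqref{chord},
\[
\rho\big(U_w(x)\big)\,\rho\big(U_w(x')\big)\ge\max\big\{\rho(T(w)),|P(w)\,z|^2\big\}\,.
\]
For fixed $t$, we change variables from $(x,x')$ to $(w,z)$, with Jacobian $1$, and then from $z$ to $Z=P(w)\,z$. This yields
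\[
I\le200\,s^3\int\Rem(w)\,P(w)^{s-1}\left(\int\max\big\{\rho(T(w)),|Z|^2\big\}^{1-2s}\,dZ\right)dw\,.
\]
The unit ball has volume $|B_1|<16/3$ in every dimension, and $4\,s-2-d\ge2\,d$. So the inner integral is
\[
|B_1|\,\Big(1+\frac d{4\,s-2-d}\Big)\,\rho(T)^{1-2s+d/2}\le8\,\rho(T)^{1-s}\,.
\]
We conclude with $P^{s-1}\,\rho(T)^{1-s}=h^{1-s}=h\,v$.
\end{proof}

\subsection{Choice of an optimal function}

\begin{proposition}\label{Prop:relative}
If $f$ is regular, then
\[
\mathsf d[f]:=\inf_{(\lambda,y)\in\mathcal G}\int\B^2\,\sigma(f_{\lambda,y},\g)^2\le c_1\,\delta[f]\,.
\]
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{pointwise}
\mathsf d[f]\le2\,\Theta(x)+8\,s^2\,\ell\,\M_2\,h(x)\,\Rem(x)\quad\forall\,x\in\R^d\,.
\end{equation}
Fix $x$, write $P=P(x)$ and let $y:=x-T(x)/P$. Then $U_x(x')=P\,(x'-y)$ and $q_x(x')=P^{-1}+P\,|x'-y|^2$.

If $\nu=0$, then $1/(p-1)=d/(2\,p)$ and a change of variables gives $\Theta(x)=\int\B^2\,\sigma(f_{P,y},\g)^2$. This proves~\eqref{pointwise}.

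If $\nu>0$, let $\theta:=\min\{P,1/P\}$ and $g:=\g(\cdot-y)$. The ratio $q_x/\rho(\cdot-y)$ lies in $[\theta,1/\theta]$, so that $g_x/g$ lies in $[\theta^{2s},\theta^{-2s}]$. Hence
\[
\sigma(f,g)\le1-\theta^{2s}+\theta^{2s}\,\sigma(f,g_x)\,.
\]
Considering separately $P\le1$ and $P\ge1$, we also see that $\theta^{4s}\,\B(\cdot-y)^2\le P^d\,\B(U_x)^2$. Therefore $\mathsf d[f]\le2\,\M_2\,(1-\theta^{2s})^2+2\,\Theta(x)$. Finally, since $1/P\le h(x)$,
\[
\big(1-\theta^{2s}\big)^2\le16\,s^2\,\big(1-\sqrt\theta\,\big)^2\le16\,s^2\,\frac{(1-\sqrt P\,)^2}P\le4\,s^2\,\ell\,h(x)\,\Rem(x)\,,
\]
and~\eqref{pointwise} holds in this case too.

Multiply~\eqref{pointwise} by $v\,\B(T)$ and integrate. Lemma~\ref{Lem:segments} and $\B\le1$ give
\[
\mathsf d[f]\int v\,\B(T)\le c_1\,\M_2\int h\,v\,\Rem\,.
\]
It remains to take $T=T_\varepsilon$ and to apply Lemma~\ref{Lem:transport}.
\end{proof}

\subsection{Bibliographical comments}

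If $T$ is replaced by $\nabla h/2$, then $P$ becomes the classical \emph{$P$-function} of rigidity theorems for critical equations. G.~Ciraolo and M.~Gatti~\cite{CG} use that function quantitatively, comparing a power of the solution of a perturbed critical equation with a paraboloid. Averaging over segments is the usual proof of Poincar\'e's inequality on convex sets, and Lemma~\ref{Lem:segments} is akin to the segment inequality of~\cite{CC}.

\section{Stability in energy}\label{Sec:energy}

Here we pass from the relative error to the stronger distance $\D$ and prove Theorem~\ref{Thm:A}.

\subsection{Elementary estimates}

Let $f\in\mathsf H$ be nonnegative, with mass $\M$. We write
\[
r:=\frac f\g-1\,,\quad\sigma:=\sigma(f,\g)=\frac{|r|}{1+r_+}\,,\quad\Psi(r):=(1+r)^{2p}-1-2\,p\,r\,,\quad\mu[f]:=\frac1\M\int(f-\g)_+^{2p}\,.
\]
Notice that $\Psi\ge0$ and $\mu[f]\le1$. The function $\Psi(r)/r^2$ is nondecreasing because $\Psi''$ is. Thus $\Psi(r)\le4^p\,r^2\le4^{p+1}\,\sigma^2$ if $|r|\le1$, while $\Psi(r)\le(2\,r)^{2p}$ if $r\ge1$. In both cases,
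\begin{equation}\label{Psi}
4\,\Psi(r)\le a\,\big(\sigma^2+r_+^{2p}\big)\,.
\end{equation}

\begin{lemma}\label{Lem:D}
With the above notation, we have
\begin{gather}
\D[f]=\delta[f]-8\,p\int\g^{2p-1}\,(f-\g)=\delta[f]+4\int\B\,\Psi(r)\,,\label{Bregman}\\
\frac{4\,\M}\gamma\,\mu[f]^\gamma\le\D[f]\qquad\mbox{and}\qquad\int\rho\,\B\,\sigma^2\le\ell\,\D[f]\,.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
A direct computation shows that $-\,(p-1)^2\,\Delta\g+2\,\nu\,(p-1)\,\g^p=4\,p\,\g^{2p-1}$. Testing this equation with $f-\g$ gives the first equality in~\eqref{Bregman}. The second one holds because $f$ and $\g$ have the same mass.

For $r\ge-1$, we have
\[
(1+r)^{p+1}-1-(p+1)\,r\ge\max\big\{r_+^{p+1},r^2\big\}\,.
\]
For the first term, integrate $(1+r)^p\ge1+r^p$ on $r\ge0$. For the second one, apply Bernoulli's inequality to $(1+2\,r+r^2)^{(p+1)/2}$. It follows that $\D[f]\ge\mathcal H[(f-\g)_+]$, and the first inequality in~\eqref{lower} is a consequence of $\delta[(f-\g)_+]\ge0$.

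Next, $\rho\,\B\,\sigma^2\le\g^{p+1}\,r^2=(f-\g)^2/\rho$. If $\nu>0$, we use $\D[f]\ge\frac{4\,\nu}{s-1}\int\g^{p+1}\,r^2$. If $\nu=0$, Hardy's inequality reads $\int(f-\g)^2/|x|^2\le\frac4{(d-2)^2}\,\|\nabla f-\nabla\g\|_2^2=\D[f]$. This proves the second inequality in~\eqref{lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:A}}

Let $\mu=\mu[f]$. By~\eqref{Psi} and~\eqref{Bregman},
\[
\D[f]\le\delta[f]+a\int\B\,\sigma^2+a\,\M\,\mu\,.
\]
Since the masses are equal,
\[
\M\,\mu\le\int\big(f^{2p}-\B\big)_+=\int\big(\B-f^{2p}\big)_+\le2\,p\int\B\,\sigma\,,\quad\mbox{so that}\quad\M\,\mu^2\le4\,p^2\int\B\,\sigma^2\,.
\]
Comparing $\mu$ with $a^{-N/2}$, we see that $a\,\mu\le\mu^\gamma+a^{1+N/2}\,\mu^2$. As $\M\,\mu^\gamma\le\D[f]/4$ by~\eqref{lower}, we obtain
\[
\frac34\,\D[f]\le\delta[f]+c_2\int\B\,\sigma^2\,.
\]
Similarly, comparing $\rho$ with $L:=4\,\ell\,c_2$ shows that $\B\le L^{-1}\,\rho\,\B+L^s\,\B^2$. By~\eqref{lower} again,
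\[
\frac12\,\D[f]\le\delta[f]+c_2\,L^s\int\B^2\,\sigma(f,\g)^2\,.
\]
We apply this inequality to $f_{\lambda,y}$ and take the infimum over $\mathcal G$. If $f$ is regular, Proposition~\ref{Prop:relative} completes the proof.

In general, let $f_n\to f$ in $\mathsf H$ with $f_n$ regular, as in Section~\ref{Sec:setting}. The maps $f\mapsto f_{\lambda,y}$ preserve $\delta$ and are isometries of $\mathrm L^{2p}(\R^d)$. By the first equality in~\eqref{Bregman} and H\"older's inequality, $\D[(f_n)_{\lambda,y}]\to\D[f_{\lambda,y}]$ uniformly on $\mathcal G$, and the estimate passes to the limit.\qed

\subsection{Bibliographical comments}

For $\nu=0$, Theorem~\ref{Thm:A} is the estimate of G.~Bianchi and H.~Egnell~\cite{BE} for nonnegative functions. It was first made constructive in~\cite{DEFFL}, by a local spectral analysis combined with competing symmetries and continuous rearrangements. Polarizations are used instead in~\cite{ZZ}. Related explicit inequalities on the sphere, under a barycenter constraint, are proved in~\cite{WZ,WYY}. For $\nu>0$, non-constructive stability estimates can be found in~\cite{CF,Seuffert,Nguyen,ZhZh}. Identity~\eqref{Bregman} is standard. The idea of deducing gradient stability from stability in a weaker distance appears in~\cite{Neumayer}.

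\section{Stability in relative Fisher information}\label{Sec:Fisher}

The only part of $J_f$ which is not controlled by $\D$ is the second moment of $(f-\g)_+^{2p}$. This is where the tail condition is needed.

\subsection{A tail estimate}

Let $f\ge0$ be as in Theorem~\ref{Thm:B}~(i), with mass $\M$, and let $\mathsf A:=(A[f]/\M)^{2/N}$. If $0\le\phi\le f^{2p}$ and $\int\phi=\mu\,\M$, then
\begin{equation}\label{tail}
\int|x|^2\,\phi\le\int_0^\infty2\,R\,\min\big\{\mu\,\M,A[f]\,R^{-N}\big\}\,dR=\frac{\mathsf A\,\M}\gamma\,\mu^\gamma\,.
\end{equation}
The exponent $\gamma$ is the same as in~\eqref{lower}, which explains the power $R^N$ in the definition of $A[f]$. With $\phi=f^{2p}$, we get
\begin{equation}\label{second}
\M\,|x_f|^2+\int|x-x_f|^2\,f^{2p}=\int|x|^2\,f^{2p}\le\frac{\mathsf A\,\M}\gamma\,.
\end{equation}
Since $f^{p+1}\le\rho\,f^{2p}+\rho\,\B$, it follows that $f\in\mathrm L^{p+1}(\R^d)$, and in particular $f\in\mathsf H$.

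\begin{proposition}\label{Prop:Fisher}
For such a function $f$ and for any $(\lambda,y)\in\mathcal G$, we have
\[
J_f(1,x_f)\le8\,a\,(\ell+\mathsf A)\,\D[f_{\lambda,y}]\,.
\]
\end{proposition}

\begin{proof}
Let $\D:=\D[f_{\lambda,y}]$ and $\mu:=\mu[f_{\lambda,y}]$. By~\eqref{Bregman}, $\delta[f]\le\D$. The vector fields $X:=-\,(p-1)\,\nabla f$ and $Y:=2\,(x-x_f)\,f^p$ are square integrable. Integrations by parts give $\int f^p\,X=0$ and $\int X\cdot Y=\frac{2\,d}{s-1}\int f^{p+1}\ge0$. As $\int f^p\,Y=0$, we have
\begin{equation}\label{Pythagoras}
J_f(\lambda,y)=\|X-\lambda\,Y\|_2^2+4\,\lambda^2\,\M\,|y-x_f|^2\,.
\end{equation}

\step1{The case $a\,\mu>1$} Here $4\,\M/\gamma\le a\,\D$ by~\eqref{lower}. Using~\eqref{second}, we conclude with
\[
J_f(1,x_f)\le\|X\|_2^2+\|Y\|_2^2\le\delta[f]+\frac{4\,\M}\gamma\,(1+\mathsf A)\le(1+a+a\,\mathsf A)\,\D\,.
\]

\step2{The case $a\,\mu\le1$} Let $\tilde f:=f_{\lambda,y}=(1+r)\,\g$. We have
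\[
(p-1)\,\nabla\tilde f+2\,x\,\tilde f^p=(p-1)\,\nabla(\tilde f-\g)+2\,x\,\g^p\,\big((1+r)^p-1\big)\,,
\]
and $\big((1+r)^p-1\big)^2\le\Psi(r)$ because $(1+r)^p\ge1+p\,r$. A change of variables, \eqref{Psi} and~\eqref{lower} give
\[
J_f(\lambda,y)=J_{\tilde f}(1,0)\le2\,\D+8\int|x|^2\,\B\,\Psi(r)\le2\,(1+a\,\ell)\,\D+2\,a\,\lambda^2\int|x-y|^2\,\phi\,,
\]
where $\phi(x):=\lambda^d\,(\tilde f-\g)_+^{2p}\big(\lambda\,(x-y)\big)$ satisfies $0\le\phi\le f^{2p}$ and $\int\phi=\mu\,\M$. By~\eqref{tail}, \eqref{second}, $\mu\le\mu^\gamma$ and~\eqref{lower},
\[
\int|x-x_f|^2\,\phi\le2\int|x|^2\,\phi+2\,\mu\,\M\,|x_f|^2\le\frac{4\,\mathsf A\,\M}\gamma\,\mu^\gamma\le\mathsf A\,\D\,.
\]
Hence $\int|x-y|^2\,\phi\le2\,\mathsf A\,\D+2\,\mu\,\M\,|y-x_f|^2$. Because $a\,\mu\le1$, the term in $|y-x_f|^2$ is absorbed by the one in~\eqref{Pythagoras}, and we are left with
\begin{equation}\label{almost}
\|X-\lambda\,Y\|_2^2\le\big(2+2\,a\,\ell+4\,a\,\lambda^2\,\mathsf A\big)\,\D\,.
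\end{equation}
If $\nu>0$, then $\lambda=1$ and the proof is complete.

\step3{The scale in the critical case} If $\nu=0$, the moment condition and~\eqref{moments} give $\|Y\|_2^2=4\,\M/\gamma$, so that $\|X\|_2^2=\|Y\|_2^2+\delta[f]$. Let $\alpha\in[0,\pi/2]$ be the angle between $X$ and $Y$ in $\mathrm L^2$. Then
\[
\|X-\lambda\,Y\|_2\ge\max\big\{\|X\|_2,\lambda\,\|Y\|_2\big\}\,\sin\alpha\ge\max\{1,\lambda\}\,\|Y\|_2\,\sin\alpha\,.
\]
With $1-\cos\alpha\le\sin^2\alpha$ and~\eqref{almost}, we obtain
\[
\|X-Y\|_2^2\le\delta[f]+2\,\|Y\|_2^2\,(1-\cos\alpha)\le\delta[f]+\frac{2\,\|X-\lambda\,Y\|_2^2}{\max\{1,\lambda^2\}}\le(5+4\,a\,\ell+8\,a\,\mathsf A)\,\D\,.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
No quantity in the statement changes if $f$ is replaced by $|f|$, so we assume that $f\ge0$. The scaling~\eqref{scaling} preserves $A[f]$ and multiplies both $\delta[f]$ and $J_f(1,x_f)$ by $t^{N-2}$. In~(i), we may thus assume that the mass is $\M$. The result then follows from Proposition~\ref{Prop:Fisher} and Theorem~\ref{Thm:A}.

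If $\nu=0$, the map $f\mapsto c\,f(t\,\cdot)$ with $c$, $t>0$ multiplies both $\delta[f]$ and $\inf J_f$ by $c^2\,t^{2-d}$. Choose $c$ and $t$ so that the moment condition of~(i) holds. This turns $A[f]$ into $\widehat A$, and~(ii) follows from~(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:C}]
Expanding the square, we have
\[
\mathcal J[f|\g]=(s-1)\,(p-1)^2\,\|\nabla f\|_2^2-4\,d\int f^{p+1}+4\,(s-1)\int|x|^2\,f^{2p}\,.
\]
Among functions of mass $\M$, the difference $\mathcal J[f|\g]-4\,\mathcal E[f|\g]-(s-1)\,\delta[f]$ is therefore independent of $f$, and it vanishes for $f=\g$. Theorem~\ref{Thm:B}~(i) gives the first inequality, and $\delta[f]\ge0$ gives the second one.
\end{proof}

\section{Discussion of the method}\label{Sec:discussion}

\subsection{The tail condition in the critical case}

Let $\nu=0$ and $\Sigma:=\int|x|^2\,\B$. Take a unit vector $\mathbf e$ and a nonnegative $\psi\in C_c^\infty(B_1)$ with $\|\psi\|_{2p}=1$, and consider
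\[
f_R:=\g+R^{-1/p}\,\psi(\cdot-R\,\mathbf e)\quad\mbox{as}\quad R\to\infty\,.
\]
On the support of the bump, $\g=o(R^{-1/p})$, so the added mass is equivalent to $R^{-2}$. The mass, the center of mass and the second moment of $f_R^{2p}$ tend to $\M$, $0$ and $\Sigma+1$. Both $A[f_R]$ and $\widehat A$ are of order $R^{d-2}$. With $X$ and $Y$ as above, $\|X\|_2^2$ and $\int X\cdot Y$ tend to $4\,\Sigma$, so that
\[
\inf J_{f_R}=\|X\|_2^2-\frac{\big(\int X\cdot Y\big)^2}{\|Y\|_2^2}\to\frac{4\,\Sigma}{\Sigma+1}>0\,.
\]
On the other hand, $\g$ is a critical point of $\delta$ and $f\mapsto\|f\|_{2p}^2$ is convex. Hence
\[
\delta[f_R]\le(p-1)^2\,R^{-2/p}\,\|\nabla\psi\|_2^2=O\big(\widehat A^{\,-2/d}\big)\,.
\]

This example has two consequences. First, the power $2/N=2/d$ in $\kappa$ cannot be lowered. The exponent $1/(2\,d)$ printed in~\cite[Theorem~6.1]{BDNS} should be read as $2/d$, which is the one produced by the proof given there. Second, no positive stability constant can depend on $f$ only through $\|f\|_{2p}$ and $A[f]$. Indeed, the maps $f\mapsto c\,f(t\,\cdot)$ give these two numbers any prescribed positive values and leave $\delta[f]/\inf J_f$ unchanged. In the critical case, the summary in the introduction of~\cite{BDNS} must therefore be understood with the normalization of~\cite[Theorem~6.1]{BDNS}, as in Theorem~\ref{Thm:B}.

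\subsection{The constants}

We have not tried to optimize~\eqref{constants}. In particular, the method does not give the sharp dependence on the dimension obtained in~\cite{DEFFL} for Sobolev's inequality. If $d\ge3$, the constant $C_\star$ blows up as $\nu\to0_+$. This cannot be avoided in Theorem~\ref{Thm:A}: dilations do not belong to $\mathcal G$ when $\nu>0$, and their cost in deficit vanishes in the limit.

\end{document}
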